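\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand\CC{\mathbb C}
\newcommand\RR{\mathbb R}
\newcommand\PP{\mathbb P}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cG{\mathcal G}
\newcommand\cH{\mathcal H}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cP{\mathcal P}
\newcommand\cV{\mathcal V}
\newcommand\cW{\mathcal W}
\newcommand\hM{\widehat{\mathcal M}}
\newcommand\tN{\widetilde{\mathcal N}}
\newcommand\frY{\mathfrak Y}
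\newcommand\fr{\mathfrak}
\newcommand\bI{\mathbf I}
\newcommand\bJ{\mathbf J}
\newcommand\one{\mathbf 1}
\newcommand\Sh{\mathit{Sh}}
\newcommand\ssupp{\mathit{ss}}
\newcommand\LG{G(\!(z)\!)}
\newcommand\ot{\otimes}
\newcommand\bt{\boxtimes}
\newcommand\sss{\subsubsection}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator*{\colim}{colim}

\title{The automorphic gluing functor via compact loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short construction of the automorphic gluing functor of Nadler and Yun. We realize the affine Hecke category on the polynomial loop group of a compact form, and slide Hecke operators through the neck of a degenerating curve. A monotonicity inequality for Higgs fields shows that sliding does not change nearby cycles.
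\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Betti geometric Langlands program \cite{BN} predicts that the automorphic category of a curve can be assembled from those of the pieces of a nodal degeneration. The spectral counterpart is a theorem of Ben-Zvi and Nadler \cite{BN-spec}. On the automorphic side, Nadler and Yun \cite{NY} constructed the expected functor by means of an infinite tower of further degenerations. We show that the given degeneration suffices.

\subsection{Statement of the main result}\label{ss:main}

The ground field is $\CC$. Sheaves are unbounded complexes of sheaves of $\CC$-vector spaces in the analytic topology, and categories of sheaves are stable $\infty$-categories.

\begin{defn}
Let $C$ be a smooth curve with an \'etale function $t$ having a single zero $c_0$. A \emph{separating nodal degeneration} is a flat projective map $\tau:\frY\to C$ from a smooth surface such that:
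\begin{enumerate}
\item the fibers away from $c_0$ are smooth connected curves;
\item the fiber over $c_0$ is a reduced union $Y_-\cup Y_+$ of smooth, possibly disconnected, curves crossing transversally along a finite set $R$.
\end{enumerate}
\end{defn}

Let $G$ be a pinned connected reductive group with Borel subgroup $B=TN$. Let $\bI\subset\LG$ be the Iwahori subgroup and $\bI^\circ$ its pro-unipotent radical. The affine Hecke category $\cH$ consists of the $T$-monodromic sheaves on the ind-stack $\bI^\circ\backslash\LG/\bI^\circ$. Put
\[
\cM=\Bun_{G,N}(Y_-,R)\times\Bun_{G,N}(Y_+,R),
\]
where the factors classify $G$-bundles with $N$-reductions along $R$. Write $\cA(Y_\pm,R)$ and $\cA_0$ for the sheaves with nilpotent singular support on the factors and on $\cM$.

Modifications along $R$ make $\cA(Y_\pm,R)$ left $\cH^{\ot R}$-modules. Following \cite{NY}, we turn $\cA(Y_-,R)$ into a right module through the monoidal anti-equivalence $\sigma$ of $\cH$ characterized by
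\begin{equation}\label{eq:sigma}
h\star_0e\simeq\sigma(h)\star_\infty e .
\end{equation}
Here $e$ is the sheaf on $\Bun_{G,N}(\PP^1,\{0,\infty\})$ obtained by extending by zero the universal local system on the open stratum, which is a copy of $T$.

Let $C_{>0}$ be the arc issuing from $c_0$ on which $t>0$, and let $\Bun_{>0}\to C_{>0}$ classify $G$-bundles on the fibers of $\tau$. Let $\cA(\frY_{>0})$ be the category of sheaves on $\Bun_{>0}$ with singular support in the universal nilpotent cone (\S\ref{ss:univ}).

Fix a rational coweight $\eta$ in the open fundamental alcove such that $\exp(2\pi i\eta)$ has centralizer $T$, and $d>0$ with $d\eta$ integral. After the base change $t=\varepsilon^d$, the nodes can be given the orbifold structure $[\{v_+v_-=\varepsilon\}/\mu_d]$, as in \cite{Sol,NY}. The bundles of type $\eta$ on the special fiber form the stack $\cM/T^R$. Taking nearby cycles along $\varepsilon>0$ and pulling back to $\cM$ gives a functor
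\[
\psi:\cA(\frY_{>0})\longrightarrow\Sh(\cM).
\]

\begin{theorem}[Nadler--Yun; see Theorem \ref{th:main}]\label{th:intro}
The functor $\psi$ takes values in $\cA_0$ and has a left adjoint $\psi^L:\cA_0\to\cA(\frY_{>0})$. Given $\eta$ and a trivialization of $\omega_{Y_-}|_R$, there is a canonical colimit-preserving functor
\[
\alpha:\cA(Y_-,R)\ot_{\cH^{\ot R}}\cA(Y_+,R)\longrightarrow\cA(\frY_{>0})
\]
with a natural isomorphism $\alpha(M_-\ot M_+)\simeq\psi^L(M_-\bt M_+)$. Restriction to any $b\in C_{>0}$ gives a functor $\alpha_b$ to nilpotent sheaves on $\Bun_G(\tau^{-1}(b))$.
\end{theorem}

The proof has four steps.
\begin{itemize}
\item We view $\cH$ as a category of sheaves on the group $K$ of polynomial loops in a compact form of $G$. Such loops can be inserted along any circle in the neck of a smooth fiber (\S\S\ref{s:Hecke}--\ref{s:sew}).
\item We prove an inequality showing that the Higgs fields relevant to these insertions cannot concentrate in the neck (Proposition \ref{p:neck}).
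\item We deduce that nearby cycles do not depend on the positions of the insertions (Proposition \ref{p:stalk}).
\item The positions of $n$ insertions form an $n$-simplex, whose faces correspond to the terms of the Hochschild differential. Hence $\psi$ lifts to the center of the bimodule $\cA_0$, and $\alpha$ comes from the left adjoint of this lift (\S\ref{s:alg}).
\end{itemize}

\subsection{Compact loops in place of bubbles}

The theorem, the functor $\psi$ and the sheaf $e$ are due to Nadler and Yun. So is the idea of obtaining coherence by subdividing the neck: our parameter spaces are parts of their positive quadrants, in logarithmic coordinates. They degenerate the neck to chains of orbifold projective lines, commute nearby cycles over the resulting higher-dimensional bases, build a new monoidal category from a $2$-category of correspondences, and identify it and its modules with the usual ones.

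Here two colliding insertions simply multiply in $K$, so $\cH$ appears directly and none of these steps is needed. We also do without K\"unneth formulas for nilpotent sheaves, and without the Lagrangian property and Hecke stability of the universal nilpotent cone. In exchange we use Fourier series, Montel's theorem and Banach spaces of local trivializations.

\subsection{Other sources}

The description of flag varieties and bundles by loops is classical \cite{PS}. The finite-dimensional prototype of the centrality of $\psi$ is the relation between the wonderful degeneration and the horocycle transform \cite{BFO,CY}. Our inequality is a spectral gap argument of the kind used on long cylinders in gauge theory; the point is that it survives the insertions. The small-ball argument of \S\ref{ss:stalk} is an elementary relative of those in \cite{N,NS}, and Lemma \ref{l:center} is a variant of the comparison of center and trace in \cite{BN-char}. The general sheaf theory we use is listed in Appendix \ref{app}. No result of \cite{NY} is assumed.

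\subsection{Scope}

Up to a normalizing shift, $\alpha$ has the same values on the objects $M_-\ot M_+$ as the functor of \cite{NY}. We do not compare the coherence data of the two constructions, and we do not address the conjecture that $\alpha$ is an equivalence. The local constancy of automorphic categories in smooth families is the subject of \cite{FK}; it is not used here.

\section{Nilpotent cones}

This section establishes the few properties of nilpotent cones that we need.

Let $G_c\subset G$ be the compact form given by the pinning. Fix an invariant symmetric form $\kappa$ on $\fr g$ that is negative definite on $\fr g_c$. The residue pairing identifies covectors on moduli of bundles with Higgs fields, and we identify a complex covector with its real part.

Call a $B$-reduction \emph{adapted} to a Higgs field $\phi$ if $\phi$ takes values in its bundle of nilradicals $\fr n$. Every nilpotent $\phi$ has an adapted reduction. Indeed, the bundle is generically trivial, the Jacobson--Morozov theorem gives a reduction over the function field, and this extends because $G/B$ is projective.

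\subsection{A fixed curve}

\begin{lemma}\label{l:iso}
The closed algebraic cone $\cN\subset T^*\cM$ of nilpotent Higgs fields is isotropic.
\end{lemma}

\begin{proof}
We follow Ginzburg \cite{Gin}. Consider the stack of points of $\cM$ with a $B$-reduction of fixed degree, in fixed relative positions to the $N$-reductions. It is smooth, and its tangent spaces are $H^1$ of subsheaves of the bundle with fiber $\fr b$. A Higgs field to which the reduction is adapted annihilates this space. So $\cN$ is covered by countably many direct images of zero sections under cotangent correspondences, and these are isotropic \cite[Lemma 1]{Gin}.
\end{proof}

\subsection{A family of curves}\label{ss:univ}

Work over $C\setminus c_0$. The \emph{universal nilpotent cone} $\tN\subset T^*\Bun_G(\tau)$ consists of the covectors that annihilate the tangent space of $\Bun_B(\tau)$ at some $B$-reduction. Let $\Lambda\subset T^*\Bun_{>0}$ be the set of their restrictions, so that $\cA(\frY_{>0})=\Sh_\Lambda(\Bun_{>0})$. The \emph{Higgs field} of a covector is its restriction to the fiber over $C$.

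The next lemma is known, and much more is proved in \cite{NY-cone,Kj}.

\begin{lemma}\label{l:univ}
The cone $\Lambda$ is closed. The Higgs field of a nonzero $\lambda\in\Lambda$ is nilpotent and nonzero.
\end{lemma}

\begin{proof}
A covector annihilates the vertical tangent space of $\Bun_B(\tau)$ exactly when the reduction is adapted to its Higgs field. Since $\Bun_B(\tau)$ is smooth over the base, the second assertion follows, for $\tN$ as well as $\Lambda$. In particular restriction to $\Bun_{>0}$ kills no nonzero element of $\tN$, so it remains to show that $\tN$ is closed.

Let $p$ be a point of a fiber. Its complement is affine, so the deformation $\partial_t$ of the fiber is given by regluing along a vector field on a punctured disc at $p$. These data can be chosen to vary holomorphically with the fiber. A trivialization $f$ of the bundle on the disc lifts the vector field, and gives a tangent vector $\partial_f$ to $\Bun_G(\tau)$ over $\partial_t$. If $f$ lies in a $B$-reduction, then $\partial_f$ comes from $\Bun_B(\tau)$. Thus $\lambda$ annihilates the tangent space at this reduction if and only if
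\begin{equation}\label{eq:crit}
\text{the reduction is adapted to the Higgs field of $\lambda$, and }\lambda(\partial_f)=0.
\end{equation}
Near a general $p$, two reductions have constant relative position. They then contain trivializations $f$ and $f\dot w$ with $\dot w\in G$ constant, and $\partial_f=\partial_{f\dot w}$. Hence $\tN$ maps bijectively onto the set of nilpotent Higgs fields.

On a chart of finite type, $\tN$ is a countable union of constructible sets, indexed by the degree of the reduction. Their images cover the variety of nilpotent Higgs fields, so finitely many do. By bijectivity, finitely many of the sets cover $\tN$. A point of the closure of $\tN$ is therefore a limit along a smooth curve germ whose punctured part carries a family of reductions satisfying \eqref{eq:crit}. As $G/B$ is projective, this family extends to the limiting fiber away from finitely many points. Choose $p$ away from these points and pass to the limit in \eqref{eq:crit}. The limiting reduction extends over the whole fiber, so the limit lies in $\tN$.
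\end{proof}

\section{Hecke actions via compact loops}\label{s:Hecke}

In this section we express the Hecke actions on both sides of a node, and the twist $\sigma$, in terms of a single group.

From now on the notation is that of one node. For several nodes, read $K^R$ and $\cH^{\ot R}$ for $K$ and $\cH$, and take external products of the letters defined below. All necks have the same length, so they share the parameters $s$ of \S\ref{s:sew}. Propositions \ref{p:twist} and \ref{p:neck} are applied at each node separately.

\subsection{Compact loops}

Write $T=T_cA$ with $T_c=T\cap G_c$ and $A\simeq\RR_{>0}^{\dim T}$. Let
\[
K=\{k\in G(\CC[z,z^{-1}]): k(z)\in G_c\text{ for }|z|=1\},
\]
an increasing union of compact semi-algebraic sets. By the Iwasawa decomposition \cite[\S\S8.3, 8.6]{PS}, the map
\begin{equation}\label{eq:Iw}
K\longrightarrow\LG/A\bI^\circ
\end{equation}
is a homeomorphism. Objects of $\cH$ descend to this quotient, and after a shift by $\dim T$ we regard them as sheaves on $K$. This is fully faithful because $A\bI^\circ$ is contractible. Convolution in $\cH$ integrates over $\LG/\bI^\circ=K\times A$ a sheaf constant along $A$, so it becomes convolution on the group $K$. The unit is $\one=\cL[\dim T]$, where $\cL$ is the $!$-direct image of $\CC$ from the universal cover of $T_c$.

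\sss{Letters}
We recall the basic facts on standard objects; see for instance \cite{DT}. For $w$ in the extended affine Weyl group, let $\Delta_w$ be the extension by zero of the universal local system on $\bI w\bI$, with the usual shift. These objects compactly generate $\cH$, they satisfy $\Delta_v\star\Delta_w\simeq\Delta_{vw}$ when lengths add, and they are invertible, with costandard inverses. In particular $\cH$ is \emph{rigid}: its unit is compact, and its compact objects have left and right duals. We write $\cH^c$ for the subcategory of compact objects. They have compact support in $K$.

For a simple affine root $\beta$, the intersection $K_\beta$ of $K$ with the corresponding parahoric is a compact form of its Levi subgroup. For $\omega$ of length zero, $K_\omega=K\cap\bI\omega$ is a coset of $T_c$. A \emph{letter} is the standard object of a simple reflection or of an element of length zero. Thus a letter is a sheaf on a compact manifold $K_\beta$ or $K_\omega$. It is locally constant on $K_\beta\setminus T_c$ in the first case and on $K_\omega$ in the second. Products of letters generate $\cH^c$ as a thick subcategory.

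Let $\dot w_0\in G_c$ be the lift of the longest Weyl element given by the pinning. The anti-automorphism
\[
\iota(k)(z)=\dot w_0^{-1}\,k(z^{-1})^{-1}\,\dot w_0
\]
of $K$ preserves $T_c$ and permutes the $K_\beta$ and the $K_\omega$, since $z\mapsto z^{-1}$ followed by $w_0$ exchanges positive and negative affine roots. It therefore induces a monoidal anti-equivalence $\iota$ of $\cH$.

\subsection{Framed bundles}\label{ss:frames}

Choose holomorphic coordinates $x_+,x_-$ on $\frY$ at the node, with $x_+x_-=t$ and with $x_\pm$ restricting to a coordinate on $Y_\pm$. After rescaling $x_\pm$ and $t$ by positive constants, they range over $|x_\pm|<3$. We use the loop coordinates
\[
z=x_+\ \text{ on }Y_+,\qquad z=1/x_-\ \text{ on }Y_-.
\]

Let $\hM_0$ classify $G$-bundles on $Y_-\sqcup Y_+$ with \emph{frames} $f=(f_+,f_-)$. These are trivializations over the discs $|x_\pm|\le2$, continuous on the discs and holomorphic inside. The $N$-reductions $f_+N$ and $f_-\dot w_0N$ at the centers define a map $\hM_0\to\cM$. It is a torsor under a contractible Banach Lie group, so we may regard $\Sh(\cM)$ as a full subcategory of $\Sh(\hM_0)$.

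A loop changes a frame on the punctured disc, and the new frame determines a new extension of the bundle over the center. This gives commuting right and left actions of $K$,
\[
f\cdot k=(f_+k,\,f_-),\qquad k\cdot f=(f_+,\,f_-k^{-1}).
\]
For $h\in\cH^c$ put
\begin{equation}\label{eq:act}
(h\star M)(f)=\int_Kh(k)\ot M(f\cdot k),\qquad
(M\star h)(f)=\int_Kh(k)\ot M(k\cdot f).
\end{equation}
Here and below, the integral denotes the direct image of the tensor product of the indicated $*$-pullbacks. It is always taken over a compact set. These formulas make $\Sh(\hM_0)$ a non-unital $\cH^c$-bimodule.

\begin{lemma}\label{l:act}
For $M\in\cA_0$, the sheaf $h\star M$ is the usual Hecke transform by $h$ on $Y_+$, and $M\star h$ is the usual Hecke transform by $\iota(h)$ on $Y_-$. Both lie in $\cA_0$.
\end{lemma}

\begin{proof}
Nilpotent sheaves are monodromic, so they descend along the actions of $A$ at the marked points. By \eqref{eq:Iw}, the Hecke groupoid of the quotient, base changed along its source map to $\hM_0$, is the action groupoid of $K$. Base change now identifies the two module structures. On $Y_-$ the standard frame is $f_-\dot w_0$, as a function of $1/z$, which accounts for $\iota$.

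For the last assertion (compare \cite{NY-spec}), it suffices to treat a letter on $K_\beta$, since the others act through automorphisms of $\cM$. By \ref{A:est}, a covector in $\ssupp(h\star M)$ at $f$ comes from a nilpotent Higgs field at some $f\cdot k$. Either $k\in T_c$, or the field annihilates the directions along $K_\beta$ and so lies in the pro-nilpotent radical of the parahoric. In both cases it is also a nilpotent Higgs field at $f$. The same applies to $M\star h$.
\end{proof}

Thus $\cA_0$ is a unital $\cH$-bimodule.

\subsection{The twisting bimodule}

Let $\cP$ be the category of nilpotent sheaves on
\[
\Bun_{G,N}(\PP^1,\{0,\infty\})=\bJ^\circ\backslash\LG/\bI^\circ .
\]
Here $\bJ=T\bJ^\circ\subset G(\CC[z^{-1}])$ is the opposite Iwahori subgroup. Treat $0$ as the point of $Y_+$ and $\infty$ as the point of $Y_-$. Then \eqref{eq:act} makes $\cP$ an $\cH$-bimodule.

Let $\cH^\vee$ be the category of colimit-preserving linear functors from $\cH$ to complexes of vector spaces. It is a bimodule via $(h\star\xi\star h')(x)=\xi(h'\star x\star h)$. Put $\chi=\Hom(\one,-)$. For compact $h$, the functors $h\star\chi$ and $\chi\star h$ are corepresented by the two duals of $h$. Hence $\cH^\vee$ is freely generated by $\chi$ from either side, and there is a monoidal automorphism $\nu$ of $\cH$ characterized by
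\[
h\star\chi\simeq\chi\star\nu(h).
\]

\begin{prop}\label{p:twist}
There is an equivalence of bimodules $\Theta:\cP\to\cH^\vee$ taking $e$ to $\chi$. Consequently \eqref{eq:sigma} determines $\sigma$, and $\sigma\simeq\iota\circ\nu$.
\end{prop}

\begin{proof}
Send $k\in K$ to the trivial bundle on $\CC^\times$ with frames $f_+=k$ and $f_-=1$. This map is equivariant for both actions of $K$. Writing $P|_K$ for the pullback along it, we get a bimodule functor
\[
\Theta(P)(h)=\int_KP|_K\ot h\qquad(h\in\cH^c).
\]
The preimage of the open stratum is the big cell $\bJ^\circ\times T_c$ of \eqref{eq:Iw}. The action of $\RR_{>0}$ by loop rotation combined with $\eta$ contracts this cell onto $T_c$ and preserves $\bI$-orbits. Let $i:T_c\to K$ be the inclusion. The contraction principle \ref{A:con}, applied inside a Schubert variety supporting $h$, gives
\[
\Theta(e)(h)=\Gamma(T_c,\cL\ot i^!h)=(i^!h)_1[-\dim T]=\Hom(\one,h).
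\]

The rest is a form of the invertibility of the Radon transform; compare \cite{Y}. Both $\Hom(e,P)$ and $\Theta(P)(\one)$ are the stalk of $P$ at $1\in T$. Using duals, we get $\Hom(h\star e,P)\simeq\Hom(h\star\chi,\Theta P)$ for compact $h$. So under $\cH\simeq\cH^\vee$, the functor $\Theta$ is both right adjoint and left inverse to $h\mapsto h\star e$. The latter is therefore fully faithful.

It remains to see that $\Theta$ is conservative. For $P\ne0$, choose $w$ of minimal length with $P$ nonzero on $\bJ w\bI$. The cell $\bI w\bI$ meets this stratum in $w\bI$, and otherwise meets only strata of smaller length. So $\Theta(P)(\Delta_w)$ is a shift of the stalk of $P$ at $w$, which is nonzero.
\end{proof}

\section{Sewing of bundles}\label{s:sew}

We now sew framed bundles into bundles on the smooth fibers, inserting loops at prescribed positions in the neck.

\subsection{Sewing maps}

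\sss{Cutting the neck}\label{sss:chart}
For $t$ in a small disc $D$, let $\Sigma_t$ be the fiber $Y_t$ of $\tau$ with the set $\{|x_+|\le1,\ |x_-|\le1\}$ removed. Attaching two disjoint discs $|x_\pm|\le1$ gives a smooth family of compact curves with central fiber $Y_-\sqcup Y_+$. Let $\hM\to D$ classify framed bundles on these curves. Its central fiber is $\hM_0$, and $K$ acts on both sides as before.

Every point of $\hM_0$ is the center of a \emph{chart} $U\times E\times D\to\hM$, after shrinking $D$. Here $U$ is a finite-dimensional complex ball, and $U\times D$ parametrizes a holomorphic family of framed bundles such that $U\times\{0\}\to\cM$ is a submersion. The factor $E$ is a ball in the Lie algebra of the structure group of $\hM_0\to\cM$, acting on frames through $\exp$. We write $\cN_U\subset T^*U$ for the pullback of $\cN$.

\sss{Words}
For real $s$, let $a^s$ act on frames by
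\[
(f a^s)(z)=f(e^{-s}z)\exp(s\eta).
\]
Fix $\ell_0\gg0$ and put
\[
S_n=\{(s_0,\dots,s_n)\in\RR_{\ge0}^{n+1}:\ \ell=s_0+\dots+s_n>\ell_0\}.
\]
We map $S_n$ to $D$ by $t=e^{-\ell}$. The face map $\delta_i:S_{n-1}\to S_n$ inserts $s_i=0$.

Define the sewing map
\[
g_n:\hM\times_D(K^n\times S_n)\longrightarrow\Bun_{>0}
\]
as follows. Keep the given bundle on $\Sigma_t$. On the annulus $\{|x_+|<2,\ |x_-|<2\}\subset Y_t$, take the trivial bundle with two frames related by
\begin{equation}\label{eq:word}
f_-=f_+\,a^{s_0}k_1a^{s_1}\cdots k_na^{s_n}.
\end{equation}
The right side at $z$ lies over the point $x_+=e^{-\ell}z$, where indeed $x_-=1/z$. Glue by matching these frames with the given ones on the collars $1<|x_\pm|<2$.

Let $d_i:\hM\times K^n\to\hM\times K^{n-1}$ be the face maps of the cyclic bar construction. Thus $d_0$ absorbs $k_1$ into $f\cdot k_1$, the map $d_n$ absorbs $k_n$ into $k_n\cdot f$, and each other $d_i$ multiplies $k_i$ by $k_{i+1}$. From \eqref{eq:word} we read off isomorphisms
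\begin{equation}\label{eq:face}
g_n\circ(\mathrm{id}\times\delta_i)\simeq g_{n-1}\circ(d_i\times\mathrm{id}).
\end{equation}
They are the identity over $\Sigma_t$, so they are compatible with all compositions of faces.

\subsection{Word sheaves and nearby cycles}

For $F\in\cA(\frY_{>0})$ and $h_1,\dots,h_n\in\cH^c$, put
\[
\Phi_n(h_1,\dots,h_n)=\int_{K^n}(h_1\bt\dots\bt h_n)\ot g_n^*F\ \in\ \Sh(\hM\times_DS_n).
\]
By \eqref{eq:face} and base change,
\begin{equation}\label{eq:Hoch}
\delta_i^*\Phi_n(h_1,\dots,h_n)\simeq
\begin{cases}
h_1\star\Phi_{n-1}(h_2,\dots,h_n),&i=0,\\
\Phi_{n-1}(h_1,\dots,h_i\star h_{i+1},\dots,h_n),&0<i<n,\\
\Phi_{n-1}(h_1,\dots,h_{n-1})\star h_n,&i=n.
\end{cases}
\end{equation}

\begin{defn}
A \emph{word sheaf} on $\hM\times_DS_m$ is the restriction of some $\Phi_n(h_1,\dots,h_n)$ along a face $S_m\to S_n$, where $n\ge m$, the $h_i$ are letters, and $F\in\cA(\frY_{>0})$ is arbitrary.
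\end{defn}

Let $\bar S_n=S_n\cup\{\infty\}$, where $s\to\infty$ means $\ell\to\infty$, and send $\infty$ to $0\in D$. We have open and closed embeddings
\[
\hM\times_DS_n\xrightarrow{\ j\ }\hM\times_D\bar S_n\xleftarrow{\ i\ }\hM_0,
\]
and we put $\Psi=i^*j_*$.

\begin{lemma}\label{l:psi}
The map $g_0$ is a submersion near $t=0$, and $\Psi(g_0^*F)\simeq\psi F$ naturally in $F$.
\end{lemma}

\begin{proof}
Write $x_\pm=v_\pm^d$. On $\{v_+v_-=\varepsilon\}$ take the trivial bundle with frame $f_0$. Give it the $\mu_d$-equivariant structure for which $f_+=f_0v_+^{d\eta}$ and $f_-=f_0v_-^{-d\eta}$ are invariant. Gluing it in along the collars gives a holomorphic map from $\hM$, base changed to the $\varepsilon$-disc, to the moduli of bundles on the orbifold family. The latter is smooth over the disc. For $\varepsilon>0$ we have $f_-=f_+t^{-\eta}$ at each point of the neck, so the map is $g_0$.

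At $\varepsilon=0$, every bundle of type $\eta$ has such a frame $f_0$. Changing $f_0$ multiplies $f_+$ and $f_-$ by holomorphic functions whose values at the centers lie in $B$ and in the opposite Borel, with the same image in $T$. So the map is $\hM_0\to\cM\to\cM/T^R$; this is the usual dictionary between orbifold and parabolic bundles. The map is thus a submersion near $\varepsilon=0$, and smooth base change applies.
\end{proof}

\section{Sliding Hecke operators: estimates}

We prove that nearby cycles of a word sheaf can be computed at any single value of the parameters close to $\infty$. Throughout, fix letters $h_1,\dots,h_n$, living on compact manifolds $K_1,\dots,K_n$, and let $k_i\in K_i$.

\subsection{Higgs fields on the neck}

\sss{Fourier modes}
Give $L^2(S^1,\fr g)$ the Hermitian norm defined by $\kappa$ and $G_c$. The group $K$ acts unitarily. The operator $\mathsf D=z\partial_z+\mathrm{ad}\,\eta$ is self-adjoint with discrete spectrum. Since $\eta$ lies in the open alcove, the kernel of $\mathsf D$ is $\fr t$, and its positive and negative eigenspaces are spanned by the positive and negative affine root spaces. Decompose $X=X^++X^0+X^-$ accordingly, and put
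\[
q_\pm(X)=\|X^\pm\|^2+\tfrac12\|X^0\|^2 .
\]

Let $\phi$ be a Higgs field on the bundle $g_n(f,k,s)$. For $0\le y\le\ell$, truncate the right side of \eqref{eq:word} where the exponents of $a$ add up to $y$. This gives a frame along the circle $|x_+|=e^{-y}$, in which we write $\phi=\phi_y(z)\,dz/z$. Between insertions,
\begin{equation}\label{eq:ode}
\partial_y\phi_y=-\mathsf D\phi_y ,
\end{equation}
and at the $i$-th insertion $\phi_y$ jumps to $\Ad(k_i^{-1})\phi_y$. By $\phi_0$ and $\phi_\ell$ we mean the expressions in the frames $f_+$ and $f_-$.

\begin{defn}
The Higgs field $\phi$ is \emph{critical} if, whenever $K_i=K_\beta$ and $k_i\notin T_c$, the real covector $\phi$ annihilates the deformations obtained by moving $k_i$ in $K_\beta$.
\end{defn}

\begin{prop}\label{p:neck}
There is a constant $c>0$, depending only on $G$, $\kappa$ and $\eta$, such that every critical nilpotent Higgs field satisfies
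\[
c\,\ell\,\bigl(q_-(\phi_0)+q_+(\phi_\ell)\bigr)\ \le\ q_+(\phi_0)+q_-(\phi_\ell).
\]
\end{prop}

\begin{proof}
We first show that $q_\pm(\phi_y)$ do not jump. An element of $T_c$ or $K_\omega$ preserves the three summands, so suppose $k_i\in K_\beta\setminus T_c$. There is a $K_\beta$-invariant orthogonal decomposition
\[
L^2(S^1,\fr g)=\fr u^+\oplus\fr l\oplus\fr u^-,
\]
where $\fr l$ is the complexification of $\fr k_\beta$, and $\fr u^\pm$ are spanned by the remaining positive and negative modes. Let $X$ be the value of $\phi_y$ just after the insertion. Up to sign, the deformation of $k_i$ in the direction $Z\in\fr k_\beta$ pairs with $\phi$ to
\[
\mathrm{Re}\ \frac1{2\pi i}\oint\kappa(X,Z)\,\frac{dz}z .
\]
The bilinear form here is real and definite on $\fr k_\beta$, and pairs $\fr l$ trivially with $\fr u^\pm$. So criticality says that $X_{\fr l}\in i\fr k_\beta$. The components of $X$ along $\beta$ and $-\beta$ then have equal norms, whence
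\[
q_\pm(X)=\|X_{\fr u^\pm}\|^2+\tfrac12\|X_{\fr l}\|^2 .
\]
Both the condition $X_{\fr l}\in i\fr k_\beta$ and the right side are $K_\beta$-invariant. This proves the claim.

By \eqref{eq:ode}, $q_+(\phi_y)$ is nonincreasing and $q_-(\phi_y)$ is nondecreasing. If $c_1$ is the least absolute value of a nonzero eigenvalue of $\mathsf D$, then between insertions
\[
\partial_y(q_--q_+)\ge2c_1\|\phi_y-\phi_y^0\|^2 .
\]
The nilpotent cone of $\fr g$ is closed and meets $\fr t$ only in $0$. So there is $c_2>0$ with $|X-H|^2\ge c_2|X|^2$ for all nilpotent $X\in\fr g$ and all $H\in\fr t$. Apply this to $X=\phi_y(z)$ and $H=\phi_y^0$, and put $c=2c_1c_2$. We obtain
\[
\partial_y(q_--q_+)\ \ge\ c\,(q_-+q_+)\ \ge\ c\,\bigl(q_-(\phi_0)+q_+(\phi_\ell)\bigr).
\]
Now integrate over $[0,\ell]$.
\end{proof}

Fix a chart as in \S\ref{sss:chart}. A Higgs field $\phi$ on the bundle sewn from $(u,\xi,k,s)\in U\times E\times\prod K_i\times S_n$ defines a covector $\phi|_U\in T^*_uU$.

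\begin{cor}\label{c:compact}
Let $\phi^{(m)}$ be nonzero critical nilpotent Higgs fields at a sequence of such points with $u_m\to u\in U$, $\xi_m\to0$ and $\ell_m\to\infty$. After positive rescaling and passage to a subsequence, $\phi^{(m)}|_U$ converges to a nonzero element of $\cN_U$.
\end{cor}

\begin{proof}
Let $\Sigma'_t\subset\Sigma_t$ be the compact complement of the collars $1<|x_\pm|<3/2$. Choose continuous metrics on the family, and rescale so that
\begin{equation}\label{eq:norm}
\sup\nolimits_{\Sigma'_{t_m}}|\phi^{(m)}|+\|\phi^{(m)}_0\|+\|\phi^{(m)}_{\ell_m}\|=1 .
\end{equation}
By Cauchy's formula on the collars, the fields are locally uniformly bounded on $\Sigma_{t_m}$. By Montel's theorem, a subsequence converges locally uniformly to a nilpotent Higgs field $\phi$ on $\Sigma_0$.

The positive part of $\phi^{(m)}_0$ involves only nonnegative powers of $z$. It converges in $L^2$ on $|z|=3/2$, and hence on $|z|=1$. The rest of $\phi^{(m)}_0$ tends to zero by Proposition \ref{p:neck}. The same holds at the other end with the signs exchanged. Thus \eqref{eq:norm} passes to the limit, and $\phi\ne0$. Moreover $\phi$ has only positive modes in the frame $f_+$ and only negative modes in $f_-$. So it extends over the two discs to a point of $\cN$ over $u$.

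Trivialize the family smoothly in the $U$-direction, preserving the frames on $|x_\pm|\le3/2$. A tangent vector to $U$ is then represented by a $(0,1)$-form supported in $\Sigma'_t$ and continuous in $(u,t)$. The same form represents it before and after sewing, and a Higgs field pairs with it by integration over $\Sigma'_t$. Hence $\phi^{(m)}|_U$ tends to the pullback of $\phi$ along $U\to\cM$. This pullback is nonzero because the map is a submersion.
\end{proof}

\subsection{Stalks of nearby cycles}\label{ss:stalk}

Let $x\in\hM_0$ be the center of the chart, and let $U_r\subset U$ be the closed ball of radius $r$. The symbol $V$ will denote a convex set
\[
V=E'\times\{s\in S_n:\ell>L\},
\]
with $E'\subset E$ a ball about $0$. We call $V$ \emph{small} if $E'$ is small and $L$ is large.

\begin{prop}\label{p:stalk}
There are $r>0$ and $V$, independent of $F$, such that for $\cG=\Phi_n(h_1,\dots,h_n)$ and every $p\in V$, the natural maps
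\[
(\Psi\cG)_x\longleftarrow\Gamma(U_r\times V,\cG)\longrightarrow\Gamma(U_r\times\{p\},\cG)
\]
are isomorphisms. The same holds for any smaller $V$, and after restricting $\cG$ and $V$ to a face of $S_n$.
\end{prop}

\begin{proof}
By Lemma \ref{l:iso} and \ref{A:Sard}, we can choose $r$ so that $\cN_U$ contains no nonzero real multiple of $d|u|^2$ over $0<|u|\le r$. Let $0<r'\le r$. If $V$ is small enough, depending on $r'$, then Corollary \ref{c:compact} implies:
\begin{itemize}
\item[$(*)$] Let $\phi$ be a critical nilpotent Higgs field at a point of $U_r\times\prod K_i\times V$. If $\phi|_U=0$, or if $|u|\ge r'$ and $\phi|_U\in\RR\,d|u|^2$, then $\phi=0$.
\end{itemize}

For $\rho\in\{r',r\}$, let $\cG_\rho$ be the direct image of $\cG|_{U_\rho\times V}$ on $V$. We claim that $\cG_\rho$ is constant. By \ref{A:convex}, it suffices to check this on each segment $J\subset V$. We may prolong $J$ slightly, since \eqref{eq:word} also makes sense when some $s_i$ are negative. By proper base change, $\cG_\rho|_J$ is the direct image of the sheaf
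\[
(\CC_{U_\rho}\bt h_1\bt\dots\bt h_n\bt\CC_J)\ot g_n^*F
\]
on the finite-dimensional manifold $U\times\prod K_i\times J$.

Suppose that a covector in the singular support of the first factor, added to the pullback of some $\lambda\in\Lambda$, has zero components along $U$ and all the $K_i$. The Higgs field of $\lambda$ is then critical, because letters are locally constant on $K_\beta\setminus T_c$. It satisfies the hypothesis of $(*)$, so it vanishes, and $\lambda=0$ by Lemma \ref{l:univ}. This verifies the non-characteristic hypotheses of \ref{A:est} for the pullback and the tensor product. The direct image estimate then puts $\ssupp(\cG_\rho|_J)$ in the zero section, proving the claim.

The same argument, with $p\in V$ fixed, shows that the direct image of $\cG|_{U\times\{p\}}$ under $|u|^2$ is locally constant near $[r'^2,r^2]$. Hence $\cG_r\to\cG_{r'}$ is an isomorphism.

Now take the set $V$ chosen for $r'=r$. Since $\cG_r$ is constant, the second map of the proposition is an isomorphism. For every $r'\le r$ and every sufficiently small $V'\subset V$, so are the restrictions
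\[
\Gamma(U_r\times V,\cG)\to\Gamma(U_r\times V',\cG)\to\Gamma(U_{r'}\times V',\cG).
\]
The colimit of the last terms is $(\Psi\cG)_x$. Faces of $V$ are convex, so the same reasoning applies to them.
\end{proof}

\begin{cor}\label{c:psi}
The functor $\psi$ takes values in $\cA_0$ and preserves limits and colimits.
\end{cor}

\begin{proof}
Take $n=0$. By smooth base change, as in Lemma \ref{l:psi}, we may compute on $U\times S_0$:
\[
\psi F|_U\simeq\colim_{L}\ \lim_{L'}\ \mathrm{pr}_{U*}\bigl(g_0^*F|_{U\times[L,L']}\bigr).
\]
Shrink $U$ and take $L$ large. By Corollary \ref{c:compact} and Lemma \ref{l:univ}, every nonzero $\lambda\in\Lambda$ has a nonzero component along $U$. So by \ref{A:est} and \ref{A:lim}, $\ssupp(\psi F|_U)$ lies in the closure of the set of covectors $\phi|_U$ with $\phi$ nilpotent and $\ell\ge L$. By Corollary \ref{c:compact}, the intersection of these closures over all $L$ lies in $\cN_U$.

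For $M\in\cA_0$, the choice of $r$ and \ref{A:est} give $M_x\simeq\Gamma(U_r^\circ,M)$, where $U_r^\circ$ is the open ball. Thus stalks preserve limits and colimits in $\cA_0$, and it suffices to treat the functor $F\mapsto(\psi F)_x$. It preserves colimits because it is computed by sections over the compact ball $U_r\times\{p\}$. The first isomorphism of Proposition \ref{p:stalk} exhibits it as a retract of $F\mapsto\Gamma(U_r^\circ\times V,g_0^*F)$. The latter preserves limits, because $g_0$ is a submersion on $U_r^\circ\times V$ for small $V$.
\end{proof}

\begin{cor}\label{c:bc}
For a word sheaf $\cG$, a face map $\delta$ and a letter $h$, the natural maps
\[
\delta^*j_*\cG\to j_*\delta^*\cG,\qquad
h\star j_*\cG\to j_*(h\star\cG),\qquad
(j_*\cG)\star h\to j_*(\cG\star h)
\]
are isomorphisms.
\end{cor}

\begin{proof}
For the first map, apply Proposition \ref{p:stalk} with $p$ in the smaller face.

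Convolution with $h$ consists of the external product with $h$, an automorphism given by the action, and a direct image. So it suffices to show that $h\bt j_*\cG\simeq j_*(h\bt\cG)$. After triangulating, $h$ is a finite iterated cone of constant sheaves on closed simplices, whose stalks are complexes of vector spaces $W$. By \ref{A:convex}, we are reduced to $W\ot j_*\cG\simeq j_*(W\ot\cG)$. This follows from Proposition \ref{p:stalk} for $F$ and $W\ot F$, since sections over a compact ball commute with $W\ot-$.
\end{proof}

\section{Sliding Hecke operators: algebra}\label{s:alg}

We now lift $\psi$ to the center of $\cA_0$ and pass to left adjoints.

\subsection{Centers}

The \emph{center} of a presentable $\cH$-bimodule $\cB$ is the category $Z(\cB)$ of colimit-preserving bimodule functors $\cH\to\cB$. Evaluation at $\one$ is a conservative, colimit-preserving functor $Z(\cB)\to\cB$.

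We use two general properties of rigid monoidal categories \cite[Ch.~1, \S9]{GR}. Multiplication has a colimit-preserving right adjoint which is a bimodule functor. Also, a module that is dualizable as a category, for example a compactly generated one, is dualizable as a module.

By the first property, $Z(\cB)\to\cB$ has a left adjoint $\Ind$ that commutes with bimodule functors. It is precomposition with the right adjoint $\cH\to\cH\ot\cH$ of multiplication.

\begin{lemma}\label{l:center}
Let $\cV$ be a left and $\cW$ a right $\cH$-module. Let $\cW_\nu$ be $\cW$ with $h$ acting through $\nu(h)$. There is a canonical equivalence
\[
\cW_\nu\ot_\cH\cV\simeq Z(\cV\ot\cW)
\]
under which the projection from $\cV\ot\cW$ corresponds to $\Ind$.
\end{lemma}

\begin{proof}
Let $\cH^!=Z(\cH\ot\cH)$, a bimodule for the two remaining actions, and let $\varrho=\Ind(\one\ot\one)$. By the second property, $\cH$ is dualizable as a bimodule. Therefore
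\[
Z(\cV\ot\cW)\simeq\cW\ot_\cH\cH^!\ot_\cH\cV,\qquad\Ind(v\ot w)\simeq w\ot\varrho\ot v .
\]
Take $\cV=\cH$ and $\cW=\cH^\vee$. Then $\cV\ot\cW$ is the category of colimit-preserving endofunctors of $\cH$. Its center consists of the left module endofunctors $\Xi$, and is identified with $\cH$ by $\Xi\mapsto\Xi(\one)$. Since $\Hom(\one\ot\chi,\Xi)=\Hom(\one,\Xi(\one))$, the object $\Ind(\one\ot\chi)$ corresponds to $\one$.

We thus have a bimodule equivalence $\cH^\vee\ot_\cH\cH^!\simeq\cH$ taking $\chi\ot\varrho$ to $\one$. By definition of $\nu$, the pointed bimodule $(\cH^\vee,\chi)$ is $(\cH,\one)$ with its left action twisted by $\nu$. Hence $(\cH^!,\varrho)\simeq(\cH_\nu,\one)$, and the lemma follows.
\end{proof}

\subsection{Centrality of nearby cycles}

\begin{prop}\label{p:central}
The functor $\psi$ has a canonical lift $\tilde\psi:\cA(\frY_{>0})\to Z(\cA_0)$.
\end{prop}

\begin{proof}
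Let $\cC_m\subset\Sh(\hM\times_DS_m)$ be the thick subcategory generated by word sheaves. By \eqref{eq:Hoch}, these subcategories are stable under face restrictions and both actions of $\cH^c$. By Corollary \ref{c:bc}, so are the full subcategories $j_*\cC_m\subset\Sh(\hM\times_D\bar S_m)$. Restriction therefore gives maps of semi-simplicial non-unital $\cH^c$-bimodules
\[
\cC_\bullet\xleftarrow{\ j^*\ }j_*\cC_\bullet\xrightarrow{\ i^*\ }\Sh(\hM_0),
\]
where the last term is constant. The first map is an equivalence, since $j_*$ is fully faithful. Restricting to the face $s_0=\dots=s_{n-1}=0$ and using Lemma \ref{l:psi}, we find
\[
\Psi\Phi_n(h_1,\dots,h_n)\simeq h_1\star\dots\star h_n\star\psi F,
\]
which lies in $\cA_0$. So $\Psi$ is a map of semi-simplicial bimodules $\cC_\bullet\to\cA_0$.

For a non-unital $\cH^c$-bimodule $\cB$, let $\Fun^n(\cB)$ be the category of functors $(\cH^c)^n\to\cB$ that are exact and linear in each variable. It is semi-cosimplicial in $n$, with the cofaces displayed on the right of \eqref{eq:Hoch}. The bar resolution of $\cH$ gives
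\[
Z(\cA_0)\simeq\lim_{[n]\in\Delta_{\mathrm{inj}}}\Fun^n(\cA_0),
\]
since degeneracies do not affect a totalization.

Write $\int_{[n]}$ for the end over $\Delta_{\mathrm{inj}}$. By \eqref{eq:face}, the sheaves $g_n^*F$ form an object of
\[
\int_{[n]}\Sh\bigl(\hM\times_D(K^n\times S_n)\bigr),
\]
functorially in $F$. By \ref{A:three}, integration over $K^n$ carries the pullbacks $d_i^*$ to the cofaces of $\Fun^\bullet$ and commutes with the $\delta_i^*$. It takes $g_n^*F$ to $\Phi_n$, which has values in $\cC_n$ by \eqref{eq:Hoch}, because products of letters generate $\cH^c$. We define $\tilde\psi$ as the composition
\[
\cA(\frY_{>0})\xrightarrow{\ \Phi\ }\int_{[n]}\Fun^n(\cC_n)\xrightarrow{\ \Psi\ }\int_{[n]}\Fun^n(\cA_0)=\lim_{[n]}\Fun^n(\cA_0)\simeq Z(\cA_0).
\]
Its component in degree $0$ is $\psi$, by Lemma \ref{l:psi}.
\end{proof}

\subsection{The gluing functor}

\begin{theorem}\label{th:main}
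The functors $\psi:\cA(\frY_{>0})\to\cA_0$ and $\tilde\psi$ have left adjoints. The composition
\[
\alpha:\cA(Y_-,R)\ot_{\cH^{\ot R}}\cA(Y_+,R)\simeq Z\bigl(\cA(Y_+,R)\ot\cA(Y_-,R)\bigr)
\xrightarrow{\bt}Z(\cA_0)\xrightarrow{\tilde\psi^L}\cA(\frY_{>0})
\]
has the properties stated in Theorem \ref{th:intro}.
\end{theorem}

\begin{proof}
The functor $Z(\cA_0)\to\cA_0$ is conservative and preserves limits and colimits. By Corollary \ref{c:psi}, $\tilde\psi$ therefore preserves limits and colimits, as $\psi$ does. All the categories are presentable by Lemma \ref{l:univ} and \ref{A:lim}. So both left adjoints exist, and $\psi^L\simeq\tilde\psi^L\circ\Ind$.

Apply Lemma \ref{l:center} to $\cV=\cA(Y_+,R)$ and $\cW=\cA(Y_-,R)$, with the actions \eqref{eq:act}. By Lemma \ref{l:act} and Proposition \ref{p:twist}, $h$ acts on $\cW_\nu$ by the Hecke operator $\iota\nu(h)\simeq\sigma(h)$. This is the right action specified in \S\ref{ss:main}, so we obtain the equivalence in the statement. External product is a bimodule functor, so it commutes with $\Ind$. Hence
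\[
\alpha(M_-\ot M_+)\simeq\tilde\psi^L\Ind(M_-\bt M_+)\simeq\psi^L(M_-\bt M_+).
\]
Finally, by Lemma \ref{l:univ} and \ref{A:est}, restriction to a fiber over $C_{>0}$ is non-characteristic and produces nilpotent sheaves. This gives $\alpha_b$.
\end{proof}

\sss{Dependence on choices}
Apart from $\eta$, the construction of $\alpha$ involved only the choice of the coordinates $x_\pm$. Some such choice is already needed for $\cH$ to act. The germs of coordinates inducing a given trivialization of $\omega_{Y_-}|_R$ form an affine space, through $x_\pm\mapsto e^{\pm\theta}x_\pm$ with $\theta$ vanishing at the node. The admissible scale factors in \S\ref{ss:frames} also form a convex set.

Given a smooth family of these choices over a simplex, form $\hM$ over the simplex, and treat the simplex as one more factor of $V$ in Proposition \ref{p:stalk}. The proofs are unchanged, with $\cA_0$ replaced by the equivalent category of sheaves constant along the simplex. The resulting functor restricts to $\alpha$ at each point. Thus, up to a contractible space of choices, $\alpha$ depends only on the data listed in Theorem \ref{th:intro}.

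\appendix

\section{Background on sheaves}\label{app}

We collect the general facts used above.

\subsection{Sheaves on spaces and stacks}

For a metrizable space $X$, let $\Sh(X)$ be the unbounded derived category of sheaves. For a stack on such spaces, take the limit under $*$-pullback. Our moduli stacks classify continuous families of holomorphic bundles. By the implicit function theorem in Banach spaces (Kuranishi's argument), such a family is locally induced from a finite-dimensional versal family, by a holomorphic map if the family is holomorphic. So on algebraic moduli stacks we recover the usual categories of sheaves.

\sss{Base change}\label{A:three}
Direct image along proper maps with fibers of bounded dimension satisfies base change and the projection formula \cite{SS}. Together with pullback and tensor product, it therefore forms a three-functor formalism \cite[\S3.3]{HM}. This supplies the homotopy coherence of convolution, of its actions, and of the passage from kernels to integral operators.

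\sss{Convex sets}\label{A:convex}
Let $V$ be a convex subset of a Banach space. By homotopy invariance, $\Gamma(X\times V,\mathrm{pr}^*F)\simeq\Gamma(X,F)$. Hence pullback along a map that is locally such a projection, in particular along a submersion, commutes with limits and with $*$-direct images.

A sheaf on $V$ that is locally constant on every segment is constant. Indeed, its pullback along a linear contraction $V\times[0,1]\to V$ is constant along $[0,1]$. By proper base change, its restrictions to the two ends agree.

\subsection{Singular support}

The following statements concern finite-dimensional manifolds, and apply to stacks through smooth charts. See \cite{RS} for the extension of \cite{KS} to unbounded complexes.

\sss{Estimates}\label{A:est}
We use the following from \cite[\S5.4]{KS}.
\begin{enumerate}
\item If no nonzero covector of $\ssupp(F)$ pulls back to zero under $g$, then $\ssupp(g^*F)$ lies in the pullback of $\ssupp(F)$.
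\item If $\ssupp(F)\cap-\ssupp(F')$ lies in the zero section, then $\ssupp(F\ot F')\subset\ssupp(F)+\ssupp(F')$.
\item If $g$ is proper on the support of $F$, then each covector of $\ssupp(g_*F)$ pulls back into $\ssupp(F)$ at some point of its fiber.
\item A sheaf is locally constant if and only if its singular support lies in the zero section.
\end{enumerate}

\sss{Bertini--Sard}\label{A:Sard}
Let $\Omega$ be a closed conic subanalytic isotropic subset of a cotangent bundle, and $\rho$ a proper real analytic function. Then the values of $\rho$ at points where $d\rho\in\Omega$ form a locally finite set \cite[Proposition 8.3.12]{KS}.

\sss{Limits}\label{A:lim}
The sheaves with singular support in a given closed cone form a presentable subcategory closed under limits and colimits; see \cite[Proposition 5.1.1]{KS} and \cite{GV}.

\sss{Contraction}\label{A:con}
Let $\RR_{>0}$ act linearly with positive weights on a vector bundle with projection $\pi$ and zero section $i$. If $F$ is constant along orbits, then $i^!F\simeq\pi_!F$ \cite[Proposition 3.7.5]{KS}.

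\begin{thebibliography}{99}

\bibitem{BN}
D. Ben-Zvi, D. Nadler, Betti geometric Langlands. Proc. Sympos. Pure Math. 97.2 (2018), 3--41.

\bibitem{BN-spec}
D. Ben-Zvi, D. Nadler, Betti spectral gluing. Adv. Math. 380 (2021).

\bibitem{BN-char}
D. Ben-Zvi, D. Nadler, The character theory of a complex group. arXiv:0904.1247.

\bibitem{BFO}
R. Bezrukavnikov, M. Finkelberg, V. Ostrik, Character D-modules via Drinfeld center of Harish-Chandra bimodules. Invent. Math. 188 (2012), 589--620.

\bibitem{CY}
T.-H. Chen, A. Yom Din, A formula for the geometric Jacquet functor and its character sheaf analogue. Geom. Funct. Anal. 27 (2017), 772--797.

\bibitem{DT}
G. Dhillon, J. Taylor, The universal monodromic Arkhipov--Bezrukavnikov equivalence. arXiv:2501.14156.

\bibitem{FK}
J. F{\ae}rgeman, M. Kj{\ae}rsgaard, Local constancy of the Betti automorphic category over the moduli of curves. arXiv:2610.12384.

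\bibitem{GR}
D. Gaitsgory, N. Rozenblyum, A study in derived algebraic geometry, Vol. I. Math. Surveys Monogr. 221, Amer. Math. Soc., 2017.

\bibitem{Gin}
V. Ginzburg, The global nilpotent variety is Lagrangian. Duke Math. J. 109 (2001), 511--519.

\bibitem{GV}
S. Guillermou, C. Viterbo, The singular support of sheaves is $\gamma$-coisotropic. Geom. Funct. Anal. 34 (2024).

\bibitem{HM}
C. Heyer, L. Mann, 6-functor formalisms and smooth representations. arXiv:2410.13038.

\bibitem{KS}
M. Kashiwara, P. Schapira, Sheaves on manifolds. Grundlehren Math. Wiss. 292, Springer, 1990.

\bibitem{Kj}
M. Kj{\ae}rsgaard, The universal nilpotent cone and a canonical 1-form. arXiv:2611.03311.

\bibitem{N}
D. Nadler, A microlocal criterion for commuting nearby cycles. arXiv:2003.11477.

\bibitem{NS}
D. Nadler, V. Shende, Sheaf quantization in Weinstein symplectic manifolds. arXiv:2007.10154.

\bibitem{NY-spec}
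D. Nadler, Z. Yun, Spectral action in Betti geometric Langlands. Israel J. Math. 232 (2019), 299--349.

\bibitem{NY}
D. Nadler, Z. Yun, Automorphic gluing functor in Betti Geometric Langlands. arXiv:2105.12318.

\bibitem{NY-cone}
D. Nadler, Z. Yun, The global nilpotent cone for universal curves. arXiv:2603.01261.

\bibitem{PS}
A. Pressley, G. Segal, Loop groups. Oxford University Press, 1986.

\bibitem{RS}
M. Robalo, P. Schapira, A lemma for microlocal sheaf theory in the $\infty$-categorical setting. Publ. Res. Inst. Math. Sci. 54 (2018), 379--391.

\bibitem{SS}
O. Schn\"urer, W. Soergel, Proper base change for separated locally proper maps. Rend. Semin. Mat. Univ. Padova 135 (2016), 223--250.

\bibitem{Sol}
P. Solis, A complete degeneration of the moduli of $G$-bundles on a curve. arXiv:1311.6847.

\bibitem{Y}
Z. Yun, Weights of mixed tilting sheaves and geometric Ringel duality. Selecta Math. (N.S.) 14 (2009), 299--320.

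\end{thebibliography}
\end{document}
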